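\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\hg{\hat{\mathfrak g}}
\newcommand\fl{\mathfrak l}
\newcommand\fu{\mathfrak u}
\newcommand\fn{\mathfrak n}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\newcommand\fc{\mathfrak c}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\ip{\langle\cdot\,,\cdot\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
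\newtheorem{de}[theo]{Definition}

\title{Compact quotients of pseudo-Riemannian symmetric spaces\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the existence problem for compact quotients of pseudo-Riemannian symmetric spaces contains every Diophantine problem over $\Q$. For each Diophantine set $D\subset\Q^s$ we construct an affine family $X(\lambda)$, $\lambda\in\R^s$, of indecomposable solvable symmetric spaces such that $X(\lambda)$ has a compact quotient exactly if $\lambda\in D$. The same condition governs the existence of closed manifolds locally isometric to $X(\lambda)$. Hence the existence problem for families is algorithmically undecidable. Together with the recently announced negative solution of Hilbert's tenth problem over $\Q$, the result gives undecidability for individual spaces.
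\end{abstract}

\tableofcontents

\section{Introduction}

A compact quotient, or compact Clifford-Klein form, of a simply-connected symmetric space $X$ is a compact manifold $\Gamma\backslash X$, where $\Gamma$ is a discrete group of isometries acting properly and freely. By a theorem of Borel \cite{Bo}, Riemannian symmetric spaces always have such quotients. For indefinite metrics this is false, and it is a long-standing problem to determine the spaces that do have one, see \cite{Ko, KY, KO2} and \cite[Section~1]{M}.

For semisimple spaces, a conjecture of Kobayashi predicts a Lie-theoretic answer: a compact quotient should exist if and only if some reductive subgroup acts properly and cocompactly. We refer to \cite{KMT} for recent progress. Non-semisimple spaces have been studied one signature at a time. Kath and Olbrich \cite{KO2} gave necessary and sufficient conditions for the indecomposable Lorentzian ones. Their conditions involve algebraic units, and they point out that it can be difficult to check them for a given space. Maeta \cite{M} and Kath and Lyko \cite{KL} settled the indecomposable non-semisimple case in signature $(2,2)$. There one has several one-parameter families and some isolated spaces, and exactly two spaces have compact quotients.

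Here we ask what a solution in arbitrary signature can look like. In particular, given a family of symmetric spaces, how complicated can the set of parameters be for which a compact quotient exists? Our aims are
\begin{itemize}
\item[\bf (1)] to realise every Diophantine set as such a set of parameters,
\item[\bf (2)] to derive the consequences for the decidability of the existence problem.
\end{itemize}

\paragraph*{(1) Diophantine sets}
For a polynomial $f\in\Z[\lambda_1,\dots,\lambda_s,y_1,\dots,y_n]$ we put
\[ D(f):=\{\lambda\in\Q^s\mid f(\lambda,y)=0 \mbox{ for some } y\in\Q^n\}.\]
Sets of this form are called Diophantine over $\Q$. We allow $s=0$. A simply-connected symmetric space will be given by its symmetric triple $(\hg,\theta,\ip)$, see Section~\ref{Squad}. An \emph{affine family} is a family of symmetric triples indexed by $\lambda\in\R^s$ on a fixed vector space with a fixed basis, such that $\theta$ and $\ip$ are constant integer matrices and the structure constants are integer polynomials of degree at most one in $\lambda$.

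\begin{theo}\label{main}
From $f$ one can compute a number $d$ and an affine family $X_f(\lambda)$, $\lambda\in\R^s$, of simply-connected indecomposable symmetric spaces of signature $(d,d)$ with solvable transvection group such that, for every $\lambda\in\R^s$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X_f(\lambda)$ admits a compact quotient by a discrete subgroup of its isometry group,
\item there is a closed pseudo-Riemannian manifold locally isometric to $X_f(\lambda)$,
\item $\lambda\in D(f)$.
\end{enumerate}
\end{theo}

For example, there is a line of symmetric spaces on which the positive parameters admitting a compact quotient are exactly the areas of right triangles with rational sides. On another line the admissible parameters form the set $\Q\setminus\Z$, which is Diophantine by a theorem of Koenigsmann \cite{Koe}.

\paragraph*{(2) Decision problems}
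Koenigsmann's theorem and the negative solution of Hilbert's tenth problem over $\Z$ lead to the following consequence.

\begin{co}\label{cofam}
There is an affine family $X(e,\mu)$, $(e,\mu)\in\R\times\R^s$, of indecomposable solvable symmetric spaces for which no algorithm decides, given $e\in\Z$, whether all spaces $X(e,\mu)$, $\mu\in\Q^s$, admit compact quotients.
\end{co}

For individual spaces we obtain:

\begin{co}\label{cosingle}
\begin{enumerate}
\item Any algorithm that decides from a symmetric triple with integer coefficients whether the associated space has a compact quotient yields an algorithm that decides whether an integer polynomial has a rational zero.
\item If $\Z$ is Diophantine over $\Q$, then every recursively enumerable subset of $\Q^s$ is the set of parameters admitting a compact quotient in some affine family. In this case, the existence of a compact quotient is undecidable even for the integer members of a single one-parameter family, and so in one fixed signature.
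\end{enumerate}
\end{co}

The main theorem of the preprint \cite{OAI} states that no algorithm decides the existence of a rational zero, and the preprint \cite{Su} states that $\Z$ is Diophantine over $\Q$. Granting these results, \emph{the existence of compact quotients of pseudo-Riemannian symmetric spaces is undecidable, even in a fixed signature}. We have not checked the proofs in these two preprints. Theorem~\ref{main} and both corollaries, as stated, are independent of them. The signatures that occur are large, and we make no claim about semisimple spaces.

Let us indicate the method. Our spaces are quadratic extensions in the sense of \cite{KO1}. They are assembled from blocks of signature $(2,2)$, which are coupled by trilinear forms. As in \cite{M,KL}, a compact quotient gives a simply transitive group of isometries, namely the syndetic hull of $\Gamma$. This group distinguishes two points of a projective line in each block. Since its Lie algebra is closed under brackets, these points satisfy prescribed trilinear equations. Since it contains a lattice, their cross ratios lie in a real quadratic field, whose Galois group interchanges the two points of each block. For suitable trilinear forms this amounts to a rational zero of $f$.

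The reduction of an equation to elementary relations between points on a line goes back to von Staudt and is familiar from Mn\"ev's universality theorem \cite{Mn}. The construction of lattices from quadratic units is also classical, compare the Anosov automorphisms of nilmanifolds in \cite{Sm} and the spaces of real type in \cite{KO2}.

\section{Symmetric spaces defined by trilinear forms}

\subsection{Review of quadratic extensions}\label{Squad}

A symmetric triple $(\hg,\theta,\ip)$ is a real Lie algebra with a non-degenerate invariant symmetric bilinear form and an isometric involutive automorphism whose eigenspaces satisfy $[\hg_-,\hg_-]=\hg_+$. Such triples correspond to simply-connected pseudo-Riemannian symmetric spaces $X$, see \cite{CP}. Here $\hg$ is the Lie algebra of the transvection group and $\hg_-$ is the tangent space at a base point $o$. Product decompositions of $X$ correspond to decompositions of $\hg$ into orthogonal $\theta$-invariant ideals. The transvection group is transitive and normal in $\Iso(X)$, and the adjoint action identifies the stabiliser of $o$ in $\Iso(X)$ with $\Aut(\hg,\theta,\ip)$, see \cite[Section~2]{KL}.

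We need the following special case of the quadratic extensions from \cite{KO1}, see also \cite[Section~4.1]{KL}. Let $(\fl,\theta_\fl)$ be a Lie algebra with involution and let $\gamma$ be a closed $\theta_\fl$-invariant 3-form on $\fl$. Then $\hg:=\fl^*\oplus\fl$ is a Lie algebra with
\[ [\fl^*,\fl^*]=0,\qquad [l,\zeta]=\ad^*(l)\zeta,\qquad [l,l']=\gamma(l,l',\cdot)+[l,l']_\fl \]
for $l,l'\in\fl$, $\zeta\in\fl^*$. The form $\langle\zeta+l,\zeta'+l'\rangle=\zeta(l')+\zeta'(l)$ is invariant, and $\theta=\theta_\fl^*\oplus\theta_\fl$ is an isometric automorphism.

\subsection{The spaces $X(\cT)$}

Let $E=\R^2$ with standard basis $e_0,e_1$. We write $x=(x_0,x_1)$ for its elements and put $\eps(x,y)=x_0y_1-x_1y_0$. Let $P$ be the three-dimensional space of symmetric bilinear forms on $E$.

\begin{de}\label{Dsys}
A trilinear system $\cT$ consists of a finite set $J\subset\Z\setminus\{0\}$ with $J=-J$ and $1\in J$, and a finite list of marked triples $(i,j,k;T)$, where $i,j,k\in J$, $i+j+k=0$ and $T$ is a trilinear form on $E$. We require:
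\begin{enumerate}[label=(T\arabic*)]
\item The sets $\{|i|,|j|,|k|\}$ have three elements and are pairwise different.
\item If $A\in\End(E)$ satisfies $T(A\,\cdot,\cdot,\cdot)+T(\cdot,A\,\cdot,\cdot)+T(\cdot,\cdot,A\,\cdot)=0$ for all $T$ in the list, then $A=0$.
\end{enumerate}
\end{de}

Fix such a system. For $j\in J$, let $E_j$ be a copy of $E$ and denote the copy of $x\in E$ by $x^{(j)}$. We consider the abelian Lie algebra $\fu=P\oplus\bigoplus_{j\in J}E_j$ and define $\fl=\R h\ltimes\fu$ and $\theta_\fl$ by
\[ [h,q]_\fl=0,\quad [h,x^{(j)}]_\fl=jx^{(j)},\qquad \theta_\fl h=-h,\quad \theta_\fl q=-q,\quad \theta_\fl x^{(j)}=x^{(-j)}\]
for $q\in P$. We define a 3-form $\gamma$ on $\fl$ by
\begin{align*}
\gamma(q,x^{(j)},y^{(-j)})&=q(x,y) &&\mbox{for } j>0,\\
\gamma(x^{(i)},y^{(j)},z^{(k)})=\gamma(x^{(-i)},y^{(-j)},z^{(-k)})&=T(x,y,z) &&\mbox{for each marked triple } (i,j,k;T).
\end{align*}
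All components that are not obtained from these by antisymmetry are zero. By (T1), this is well defined. The form $\gamma$ is $\theta_\fl$-invariant because the elements of $P$ are symmetric. It is closed because $\fu$ is abelian and $\gamma$ is invariant under $\ad_\fl(h)$. Let $(\hg,\theta,\ip)$ be the resulting quadratic extension.

The eigenspaces of $\ad(h)$ on $\hg$ are
\[ \hg_0=\R h\oplus P\oplus\fz,\qquad \hg_j=E_j\oplus E_{-j}^*\quad(j\in J),\]
where $\fz:=\R h^*\oplus P^*$. We have $\theta|_{\hg_0}=-\mathrm{id}$ and $\theta\hg_j=\hg_{-j}$. The subalgebra $\hg_0$ is abelian, and
\begin{equation}\label{Ebr}
[q,x^{(j)}]=\sgn(j)\,q(x,\cdot)\in E_{-j}^*,\qquad [q,\zeta]=0,\qquad [x^{(j)},\zeta]=j\,\zeta(x^{(j)})\,h^*
\end{equation}
for $\zeta\in\fl^*$. In particular, $\fz$ is the centre of $\hg$ and $\fu\oplus\fl^*$ is its nilradical.

\begin{lm}\label{Ltriple}
$(\hg,\theta,\ip)$ is an indecomposable solvable symmetric triple. The associated simply-connected symmetric space $X(\cT)$ has signature $(d,d)$ for $d=4+|J|$.
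\end{lm}
\begin{proof}
The space $\hg_+$ is spanned by the vectors $a+\theta a=j^{-1}[h,a-\theta a]$, $a\in\hg_j$, $j\in J$. Thus $\hg_+=[\hg_-,\hg_-]$. The space $\hg_-$ is the sum of the isotropic subspaces $\fl_-$ and $\fl^*_-$, each of dimension $4+|J|$.

Suppose that $\hg$ is an orthogonal direct sum of two ideals, and let $\pi$ be the projection onto one of them. Then $\pi[a,b]=[\pi a,b]=[a,\pi b]$, so $\pi$ preserves the eigenspaces of $\ad(h)$. Write $\pi h\in ch+P+\fz$. On $\hg_j$, $j\in J$, we have $\pi=j^{-1}\ad(\pi h)$, and this map has the single eigenvalue $c$. Hence $c\in\{0,1\}$ and $\pi=c\cdot\mathrm{id}$ on all these spaces. So one of the two ideals lies in $\hg_0$. It is an abelian direct summand, hence central. Since $\fz$ is isotropic, it vanishes.
\end{proof}

\subsection{The isometry group}

For a 2-form $C$ on $\fl$ define $D_C\in\End(\hg)$ by $D_C(\zeta+l)=C(l,\cdot)$. This map is antisymmetric, and it is a derivation if and only if $C$ is closed. Let $\fc$ be the space of all $D_C$ for which $C$ is invariant under $\ad_\fl(h)$ and $\theta_\fl$. These forms are closed, for the same reason as $\gamma$. Each of them consists of an arbitrary 2-form on $\R h\oplus P$ and of components
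\begin{equation}\label{Ekappa}
C(x^{(j)},y^{(-j)})=\kappa_j\,\eps(x,y),\qquad \kappa_j=\kappa_{-j}\in\R.
\end{equation}
Indeed, $\theta_\fl$-invariance says that the left-hand side is antisymmetric in $x$ and $y$. Note that $\fc$ is an abelian Lie algebra.

\begin{pr}\label{Piso}
\begin{enumerate}
\item The Lie algebra of $\Aut(\hg,\theta,\ip)$ equals $\ad(\hg_+)\oplus\fc$.
\item The identity component $G$ of $\Iso(X(\cT))$ has finite index. It is simply-connected and completely solvable with Lie algebra $\fg=\hg\rtimes\fc$. The stabiliser $G_+$ of $o$ is connected. Its Lie algebra $\fg_+=\hg_+\oplus\fc$ is contained in the nilpotent ideal $\fn:=\fu\oplus\fl^*\oplus\fc$, which has codimension one and nilpotency class at most three.
\end{enumerate}
\end{pr}
\begin{proof}
ad 1. Let $D$ be an antisymmetric derivation commuting with $\theta$. Decompose it into derivations $D_m$ with $[\ad(h),D_m]=mD_m$. For $m\neq0$ we have $D_m=-m^{-1}\ad(D_mh)$. Thus $D-D_0=\ad(a)$ for a unique $a\in\bigoplus_{j\in J}\hg_j$. Since $\theta D_m\theta=D_{-m}$, we get $a\in\hg_+$. So we may assume that $D$ commutes with $\ad(h)$.

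Then $Dh\in\fz$. Moreover, $D$ preserves each $\hg_j$, the centre and the nilradical. Hence it preserves $P\oplus\fz$ and $E_{-j}^*=[P\oplus\fz,\hg_j]$, and therefore $\fl^*$. The induced map $\bar D$ on $\fu\cong(\fu\oplus\fl^*)/\fl^*$ consists of maps $B\in\End(P)$ and $A_j=A_{-j}\in\End(E)$. The derivation $D$ annihilates the 3-form $\langle[\cdot,\cdot],\cdot\rangle$. By \eqref{Ebr}, the restriction of this form to $\fu\oplus\fl^*$ is the pull-back of $\gamma|_\fu$. So $\bar D$ annihilates $\gamma|_\fu$. In particular,
\[ (Bq)(x,x)+2q(A_jx,x)=0\]
for all $q\in P$, $x\in E$ and $j\in J$. Thus $A_j$ does not depend on $j$. Now (T2) gives $A_j=0$, and then $B=0$. We obtain $D\hg\subset\fl^*$, and antisymmetry gives $D\fl^*=0$. Hence $D\in\fc$.

ad 2. The group $\Aut(\hg,\theta,\ip)$ is real algebraic, so it has finitely many components. The claims on the index and on $\fg$ and $\fg_+$ follow from item 1 and Section~\ref{Squad}. We have $[\fn,\fn]\subset\fl^*$ and $[\fn,\fl^*]\subset\R h^*$, and $h^*$ is central in $\fg$. Since $\fg=\R h\oplus\fn$ and $\ad(h)$ has real eigenvalues, $\fg$ is completely solvable. The group $G_+$ is connected because $X(\cT)$ is simply-connected. It acts faithfully and unipotently on $\hg$, so it is simply-connected. Hence so is $G$.
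\end{proof}

The generalised eigenspaces of $\ad(h)$ on $\fg$ are $\fg_0:=\hg_0\oplus\fc$ and $\fg_j:=\hg_j$, $j\in J$. We extend $\theta$ to $\fg$ by the identity on $\fc$. For $v=q+\zeta+D_C\in\fg_0\cap\fn$, where $\zeta\in\fz$, we write $q_v:=q$ and denote the coefficients in \eqref{Ekappa} by $\kappa_j(v)$. Then
\begin{equation}\label{Eact}
[v,E_{-j}^*]=0,\qquad [v,x^{(j)}]=\sgn(j)\,q_v(x,\cdot)+\kappa_j(v)\,\eps(x,\cdot)\ \in E_{-j}^*.
\end{equation}

\section{Compact quotients of $X(\cT)$}

In this section we fix a trilinear system $\cT$ and write $X=X(\cT)=G/G_+$.

\subsection{Completeness}

The following argument uses a flag of foliations defined by closed 1-forms. Related arguments appear in \cite{FGH,LS,H}.

\begin{pr}\label{Pcomplete}
Every closed connected pseudo-Riemannian manifold $Y$ that is locally isometric to $X$ is a compact quotient of $X$.
\end{pr}
\begin{proof}
Isometries between connected open subsets of $X$ extend to $X$. Thus $Y$ has an $(\Iso(X),X)$-structure, and we have to show that its developing map $\delta:\tilde Y\to X$ is bijective. After passing to a finite cover we may assume that the structure group is $G$.

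Since $\fg_+$ lies in the nilpotent ideal $\fn$, there is a chain of closed connected subgroups $G_+=H_0\subset H_1\subset\dots\subset H_{2d}=G$ such that $H_{i-1}$ is the kernel of a surjective homomorphism $\chi_i:H_i\to\R$. Let $\cF_i$ be the $G$-invariant foliation of $X$ with leaves $gH_i\cdot o$. On such a leaf, the function $ga\cdot o\mapsto\chi_i(a)$, $a\in H_i$, is independent of the choice of $g$ up to a constant. Its level sets are leaves of $\cF_{i-1}$. Its differential defines a $G$-invariant nowhere vanishing 1-form $\omega_i$ along $\cF_i$. Both $\cF_i$ and $\omega_i$ pass to $Y$ and $\tilde Y$.

We show by induction on $i$ that $\delta$ maps each leaf $L$ of $\cF_i$ in $\tilde Y$ bijectively onto a leaf in $X$. For $i=0$ the leaves are points. For $i>0$, let $L'$ be the leaf containing $\delta(L)$, let $\chi:L'\to\R$ be the above function, and put $F=\chi\circ\delta|_L$. Choose a vector field $V$ on $Y$ that is tangent to $\cF_i$ and satisfies $\omega_i(V)=1$. It is complete because $Y$ is compact. The lifted flow identifies $L$ with $F^{-1}(0)\times\R$ and $F$ with the second projection. So each level set of $F$ is non-empty and connected, and is therefore a single leaf of $\cF_{i-1}$. By induction, $\delta$ maps $F^{-1}(t)$ bijectively onto $\chi^{-1}(t)$ for every $t\in\R$. Thus $\delta:L\to L'$ is bijective. The case $i=2d$ is the assertion.
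\end{proof}

\subsection{Necessary conditions}

For $p\in E$ let $\Ann(p)\subset E^*$ be its annihilator.

\begin{pr}\label{Pnec}
Suppose that a discrete subgroup $\Gamma\subset\Iso(X)$ acts properly and cocompactly on $X$. Then there are vectors $p_j\in E$, $j\in J$, with the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item The vectors $p_j$ and $p_{-j}$ are linearly independent.
\item $T(p_i,p_j,p_k)=T(p_{-i},p_{-j},p_{-k})=0$ for each marked triple $(i,j,k;T)$.
\item For each marked triple, $T(p_i,p_j,\cdot)=0$ if and only if $T(p_{-i},p_{-j},\cdot)=0$.
\item There are a real quadratic field $K$ with non-trivial automorphism $\sigma$ and non-zero real numbers $c_j$ such that the numbers
\[\Delta(i,j,k):=c_ic_jc_k\,\eps(p_i,p_j)\,\eps(p_i,p_k)\,\eps(p_j,p_k)\]
lie in $K$ and satisfy $\sigma\Delta(i,j,k)=\Delta(-i,-j,-k)$ for all $i,j,k\in J$.
\end{enumerate}
\end{pr}
\begin{proof}
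We may assume $\Gamma\subset G$. By Proposition~\ref{Phull}, $\Gamma$ is a lattice in a connected subgroup $S\subset G$ that acts simply transitively on $X$. Its Lie algebra $\fs$ satisfies $\fg=\fs\oplus\fg_+$, and this remains true if we conjugate $\Gamma$ and $S$ in $G$. The ideal $\fm:=\fs\cap\fn$ has codimension one in $\fs$.

\medskip
Step 1: Any given $h'\in\fs\cap(h+\fn)$ lies in $\fg_0$ after a conjugation. Then $\fs=\fs_0\oplus\bigoplus_{j\in J}\fs_j$ for $\fs_j:=\fs\cap\fg_j$, and
\begin{equation}\label{Ecompl}
\fs_0\oplus\fc=\fg_0,\qquad \fs_j\oplus\theta\fs_{-j}=\fg_j\quad(j\in J).
\end{equation}

Let $a_j\in\fg_j$, $j\in J$, be the components of $h'$. If they all lie in the $r$-th term of the lower central series of $\fn$, then the corresponding components of $\exp\big(\ad\sum_j j^{-1}a_j\big)h'$ lie in the next term. After finitely many such conjugations we have $h'\in\fg_0$. Now the spaces $\fg_j$ are the generalised eigenspaces of $\ad(h')$, which gives the decomposition of $\fs$. The Lie algebra $\fg_+$ is the sum of $\fc$ and the kernels of the maps $\fg_j\oplus\fg_{-j}\to\fg_j$, $(a,b)\mapsto a-\theta b$. This proves \eqref{Ecompl}.

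\medskip
Step 2: There are a rational form $\fm_\Q$ of the Lie algebra $\fm$ and a real quadratic field $K$ with non-trivial automorphism $\sigma$ such that $\fm_0:=\fm\cap\fg_0$ is defined over $\Q$, each $\fs_j$, $j\in J$, is defined over $K$, and $\sigma$ maps the $K$-points of $\fs_j$ onto those of $\fs_{-j}$.

Put $\Sigma=\{j\in J\mid\fs_j\ne0\}$. By \eqref{Ecompl} we have $\Sigma\cup-\Sigma=J$. So $\fs$ is not nilpotent, and $\fm$ is its nilradical. By Proposition~\ref{Plattice}, $\Ad(\Gamma)$ preserves a lattice in $\fm$ that spans a rational form $\fm_\Q$. Choose an element $\exp(th')\in\Gamma$ with $t>0$ and $h'\in\fs\cap(h+\fn)$, and apply Step~1 to this $h'$. The generalised eigenspaces of $\ph:=\Ad(\exp th')|_\fm$ are $\fm_0$ and $\fs_j$, $j\in\Sigma$. The eigenvalues are $1$ and $\eta^j$, where $\eta=e^t>1$.

Since $1\in J$, one of $\eta^{\pm1}$ is an eigenvalue. As $\ph$ preserves a lattice, $\eta$ is an algebraic unit. Every automorphism of $\overline\Q$ permutes the eigenvalues of $\ph$. Hence it maps $\eta$ to $\eta^r$ for some integer $r$ with $r\Sigma=\Sigma$, and so $r=\pm1$. A unit greater than one is irrational. Therefore $K:=\Q(\eta)$ is real quadratic and $\sigma\eta=\eta^{-1}$. The claim follows because $\ph$ is defined over $\Q$.

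In particular, $\dim\fs_j=\dim\fs_{-j}$. By \eqref{Ecompl}, both dimensions are equal to two.

\medskip
Step 3: There are vectors $p_j$ satisfying (N1) such that $\fs_j$ projects onto the line $\R p_j^{(j)}\subset E_j$ and $\fs_j\cap E_{-j}^*=\Ann(p_{-j})$.

By \eqref{Ecompl}, the map $\fm_0\to P$, $v\mapsto q_v$, is onto. If $\fs_j$ projected onto $E_j$, then $[\fm_0,\fs_j]\subset\fs_j\cap E_{-j}^*=0$. By \eqref{Eact}, this would imply $q_v=0$ for all $v\in\fm_0$, which is false. So all projections have dimension at most one. By \eqref{Ecompl}, the projections of $\fs_j$ and $\fs_{-j}$ together span $E$. Hence they are distinct lines $\R p_j$ and $\R p_{-j}$.

Now $\fs_j\cap E_{-j}^*=\Ann(r_j)$ for some $r_j\ne0$, and \eqref{Eact} gives
\[ \sgn(j)\,q_v(p_j,r_j)=-\kappa_j(v)\,\eps(p_j,r_j),\qquad v\in\fm_0.\]
The left-hand side is a non-zero linear form in $v$. Because of $\kappa_j=\kappa_{-j}$, the linear forms $q\mapsto q(p_j,r_j)$ and $q\mapsto q(p_{-j},r_{-j})$ on $P$ are proportional. In other words, the products $p_jr_j$ and $p_{-j}r_{-j}$ are proportional in the symmetric algebra of $E$. Unique factorisation and (N1) imply $r_j\in\R p_{-j}$.

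\medskip
Step 4: (N2) and (N3) hold.

Let $(i,j,k;T)$ be a marked triple. Since $i+j\neq0$, the $\fl^*$-components of elements of $\fs_i$ and $\fs_j$ do not contribute to their bracket, see \eqref{Ebr}. Thus
\[ [\fs_i,\fs_j]=\R\cdot T(p_i,p_j,\cdot)\ \subset\ \fs_{-k}\cap E_k^*=\Ann(p_k).\]
The same holds with all signs reversed. This proves (N2). By Step~2, $[\fs_i,\fs_j]$ vanishes if and only if $[\fs_{-i},\fs_{-j}]$ does, which is (N3).

\medskip
Step 5: (N4) holds.

For $v\in\fm_0$, the linear form $[v,p_j^{(j)}]$ vanishes on $p_{-j}$ by Step~3. On $p_j$ it takes the value $\sgn(j)q_v(p_j,p_j)$. Hence the centraliser of $\fs_j$ in $\fm_0$ is the hyperplane $\{v\mid q_v(p_j,p_j)=0\}$. By Step~2, this hyperplane is defined over $K$, and its Galois conjugate is the centraliser of $\fs_{-j}$. So we can choose real numbers $c_j\ne0$ such that the linear forms $\psi_j(v):=c_j\,q_v(p_j,p_j)$ on $\fm_0$ are defined over $K$ and satisfy $\sigma\psi_j=\psi_{-j}$.

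All $\psi_j$ lie in the three-dimensional space $W$ of linear forms that factor through $v\mapsto q_v$. By Vandermonde's formula, $\Delta(i,j,k)$ is the determinant of $\psi_i,\psi_j,\psi_k$ with respect to some fixed basis of $W$. If the $\psi_j$ do not span $W$, then all $\Delta(i,j,k)$ vanish and we are done. Otherwise their $K$-span is three-dimensional and $\sigma$-invariant, so $W$ has a basis defined over $\Q$. The determinants with respect to this basis have the required properties. They differ from the $\Delta(i,j,k)$ by a common real factor, and we multiply all $c_j$ by its cube root.
\end{proof}

\subsection{Construction of lattices}

\begin{pr}\label{Psuff}
Suppose that all forms $T$ of $\cT$ have rational coefficients. Let $K=\Q(\sqrt2)$ with non-trivial automorphism $\sigma$. If there are $p_j\in K^2$, $j\in J$, that satisfy (N1), (N2) and $p_{-j}=\sigma p_j$, then $X$ admits a compact quotient.
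\end{pr}
\begin{proof}
For $q\in P$ put $\tilde q:=q+D_C$, where $C$ vanishes on $\R h\oplus P$ and has the coefficients
\[\kappa_j=\kappa_{-j}=-\frac{q(p_j,p_{-j})}{\eps(p_j,p_{-j})},\qquad j>0.\]
We define $\fs_j:=\R p_j^{(j)}\oplus\Ann(p_{-j})\subset E_j\oplus E_{-j}^*$ and
\[\fm_0:=\{\tilde q\mid q\in P\}\oplus\fz,\qquad \fm:=\fm_0\oplus\bigoplus_{j\in J}\fs_j,\qquad\fs:=\R h\oplus\fm.\]
The space $\R h\oplus\fm_0$ is abelian. By \eqref{Eact} and the choice of $\kappa_j$, the linear form $[\tilde q,p_j^{(j)}]$ vanishes on $p_{-j}$ for both signs of $j$. Hence $[\fm_0,\fs_j]\subset\fs_j$. Furthermore, $[\fs_j,\fs_{-j}]\subset\fz$. If $k:=-i-j\neq0$, then $[\fs_i,\fs_j]$ is spanned by $\gamma(p_i^{(i)},p_j^{(j)},\cdot)$. This is zero if $k\notin J$. If $k\in J$, it lies in $\Ann(p_k)\subset\fs_{-k}$ by (N2). Thus $\fs$ is a subalgebra and $\fm$ is an ideal of $\fs$.

By (N1) we have $\fs_j\oplus\theta\fs_{-j}=\fg_j$, hence $\fn=\fm\oplus\fg_+$. Lemma~\ref{Ltrans} and $G=\exp(\R h)\ltimes\exp\fn$ show that $S:=\exp(\R h)\ltimes\exp\fm$ acts simply transitively on $X$. It remains to find a cocompact lattice in $S$.

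Since the forms $T$ are rational, the standard bases define a rational form of $\fg$. Let $\fg_K\subset\fg$ be its $K$-span. Then $\tau:=\theta\circ\sigma$ is a $\sigma$-linear involutive automorphism of $\fg_K$. It maps $\fs_j\cap\fg_K$ onto $\fs_{-j}\cap\fg_K$ and preserves $\fz\cap\fg_K$. For rational $q$ we have $\sigma\kappa_j=-\kappa_j$, and so $\tau\tilde q=-\tilde q$. Therefore $\tau$ preserves $\fm\cap\fg_K$, and its fixed points there form a rational form $\fm_\Q$ of $\fm$.

Put $\eta=3+2\sqrt2$ and $g=\exp(\log(\eta)h)$. The map $\ph=\Ad(g)|_\fm$ is the identity on $\fm_0$ and the multiplication by $\eta^j$ on $\fs_j$. It commutes with $\tau$ because $\sigma\eta=\eta^{-1}$, so it preserves $\fm_\Q$. Its eigenvalues are algebraic units. Hence a basis of $\fm_\Q$ generates a $\Z[\ph,\ph^{-1}]$-module $\Lambda$ that is a lattice in $\fm$. After replacing $\Lambda$ by an integer multiple we have $[\Lambda,\Lambda]\subset12\Lambda$. Since $\fm$ has nilpotency class at most three, the Baker-Campbell-Hausdorff formula shows that $\exp\Lambda$ is a subgroup. It is a cocompact lattice in $\exp\fm$ and is normalised by $g$. So $\langle g\rangle\ltimes\exp\Lambda$ is a cocompact lattice in $S$.
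\end{proof}

\section{The spaces $X_f(\lambda)$}

\subsection{Preparation of the equation}

We consider relations between unknowns $w_0,\dots,w_m$ of the two types
\begin{equation}\label{Erel}
w_a+\mu w_b=w_c\quad(\mu\in\{1,\lambda_1,\dots,\lambda_s\}),\qquad\qquad \frac1{w_a}+\frac1{w_b}=\frac1{w_c}.
\end{equation}
The indices $a,b,c$ need not be distinct. Both types are invariant under a common rescaling of the unknowns.

\begin{lm}\label{Lrel}
From $f$ one can compute a finite system of relations \eqref{Erel} that contains $w_0+w_0=w_1$ and $1/w_1+1/w_1=1/w_0$ and has the following property. For $\lambda\in\R^s$, it has a solution in non-zero rational numbers with $w_0=1$ if and only if $\lambda\in D(f)$.
\end{lm}
\begin{proof}
We put $w_0=1$. The two prescribed relations then say $w_1=2$. We introduce unknowns $u_\nu,v_\nu$ for $1\le\nu\le s+n$, and for $\nu\le s$ we impose $v_\nu+\lambda_\nu w_0=u_\nu$. Write $f(u-v)=f_+(u,v)-f_-(u,v)$, where $f_\pm$ are non-zero polynomials with non-negative integer coefficients. They are obtained from $1$ and the $u_\nu,v_\nu$ by finitely many additions and multiplications.

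Each addition is a relation with one new unknown. To square an unknown $x$, we take new unknowns $x',x'',x'''$ and impose
\[ x+w_0=x',\qquad \frac1{x'}+\frac1{x''}=\frac1x,\qquad x'''+x=x''.\]
These relations force $x'=x+1$, $x''=x^2+x$ and $x'''=x^2$. To multiply $x$ and $y$, we first form $x^2+y^2$ and $(x+y)^2$. Then we take new unknowns $z,z'$ and impose $(x^2+y^2)+z'=(x+y)^2$ and $z+z=z'$, which forces $z=xy$. In this way we get unknowns with values $f_\pm(u,v)$. With one further unknown $e$ we impose $f_++w_0=e$ and $f_-+w_0=e$.

For a solution in non-zero rationals, $u-v$ is a rational zero of $f$ whose first $s$ coordinates equal $\lambda$. Conversely, any rational zero $(\lambda,y)$ can be written as $u-v$ with positive rational $u_\nu,v_\nu$. Then all other unknowns take positive rational values.
\end{proof}

\subsection{The trilinear system of an equation}

Fix a system as in Lemma~\ref{Lrel} and $\lambda\in\R^s$. We will use the trilinear forms
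\begin{align*}
T_\mu(x,y,z)&=x_1y_0z_0+\mu\,x_0y_1z_0-x_0y_0z_1,\\
T'(x,y,z)&=x_0y_1z_1+x_1y_0z_1-x_1y_1z_0,\\
L^\pm(x,y,z)&=(x_0z_1\mp x_1z_0)\,y_0.
\end{align*}
For non-zero $w_a,w_b,w_c$, the vanishing of $T_\mu$ or $T'$ on the vectors $(1,w_a)$, $(1,w_b)$, $(1,w_c)$ is the corresponding relation \eqref{Erel}. A \emph{positive} or \emph{negative link from $i$ to $k$} is the marked triple $(i,-i-k,k;L^+)$ or $(i,-i-k,k;L^-)$, respectively. We call $-i-k$ its middle index.

For each unknown $w_a$ choose numbers $n_a,n_a'$, and for each relation $\rho$ choose numbers $i_\rho,j_\rho$, such that all of them are distinct powers of $3$ and $n_0=1$. Put $k_\rho=-i_\rho-j_\rho$. We take the following marked triples:
\begin{itemize}
\item for each unknown $w_a$, the positive link from $n_a$ to $n_a'$ and the negative link from $-n_a$ to $n_a'$;
\item for each relation $\rho$ between $w_a,w_b,w_c$, the triple $(i_\rho,j_\rho,k_\rho;T)$, where $T=T_\mu$ or $T=T'$ according to the type of $\rho$, and the positive links from $n_a$ to $i_\rho$, from $n_b$ to $j_\rho$ and from $n_c$ to $k_\rho$.
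\end{itemize}
Let $J$ consist of the numbers
\begin{equation}\label{Eweights}
n_a,\ n_a',\ i_\rho,\ j_\rho,\ k_\rho,\qquad -n_a-n_a',\ \ n_a-n_a',\ \ -n_a-i_\rho,\ \ -n_b-j_\rho,\ \ i_\rho+j_\rho-n_c
\end{equation}
that occur here, and their negatives. The numbers \eqref{Eweights} are non-zero and pairwise distinct up to sign, since an integer has only one expansion in powers of $3$ with coefficients $0,\pm1$. This gives (T1).

To check (T2), suppose that $A$ annihilates $L^-$ and $T'$. Both forms occur in our list. Evaluating the condition for $L^-$ on $(e_0,e_0,e_0)$ and $(e_1,e_0,e_1)$ shows that $A$ is diagonal, say with entries $\alpha_0,\alpha_1$. Now $L^-$ gives $2\alpha_0+\alpha_1=0$ and $T'$ gives $\alpha_0+2\alpha_1=0$. Hence $A=0$.

We have obtained a trilinear system $\cT_f(\lambda)$ and put $X_f(\lambda):=X(\cT_f(\lambda))$.

\begin{proof}[Proof of Theorem~\ref{main}]
The construction is effective, and $\lambda$ enters only through the coefficients $\mu$ of the forms $T_\mu$. So we have an affine family. By Lemma~\ref{Ltriple}, its members are indecomposable and solvable of signature $(d,d)$. Conditions (i) and (ii) are equivalent by Proposition~\ref{Pcomplete}.

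Assume (iii) and take a solution $(w_a)$ as in Lemma~\ref{Lrel}. Since $\lambda\in\Q^s$, all trilinear forms are rational. Put $t_{n_a}=t_{n_a'}=\sqrt2\,w_a$ and $(t_{i_\rho},t_{j_\rho},t_{k_\rho})=\sqrt2\,(w_a,w_b,w_c)$ for a relation $\rho$ between $w_a,w_b,w_c$. Put $t_j=\sqrt2$ for every middle index $j$, and extend to $J$ by $t_{-j}=-t_j$. The vectors $p_j=(1,t_j)$ satisfy the assumptions of Proposition~\ref{Psuff}. This proves (i).

Now assume (i). Take vectors $p_j$ as in Proposition~\ref{Pnec} and let $t_j\in\R\cup\{\infty\}$ be the slope of $p_j$. Consider a link $(i,j,k;L^\pm)$. The form $L^\pm(p_i,p_j,\cdot)$ vanishes exactly if $t_j=\infty$. By (N3), $t_j=\infty$ is equivalent to $t_{-j}=\infty$. By (N1), both slopes are therefore finite. Now (N2) gives $t_k=\pm t_i$, where $-\infty=\infty$.

The two links belonging to $w_a$ yield $t_{-n_a}=-t_{n_a}$. By (N1), $t_{n_a}$ is neither $0$ nor $\infty$. The remaining marked triples show that the non-zero real numbers $w_a:=t_{n_a}/t_{n_0}$ satisfy all relations. In particular, $w_0=1$ and $w_1=2$.

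It remains to show that each $w_a$ is rational. We may assume $w_a\notin\{\pm1,\pm2\}$. Then the slopes at the five indices $-n_1,n_0,-n_0,n_1,n_a$ are distinct, namely $t_{n_0}$ times $-2,1,-1,2,w_a$. In the quotient
\[ R:=\frac{\Delta(-n_1,n_0,n_1)\,\Delta(-n_1,-n_0,n_a)}{\Delta(-n_1,n_0,n_a)\,\Delta(-n_1,-n_0,n_1)}\]
the constants $c_j$ and all factors involving $p_{-n_1}$ cancel. What remains is the cross ratio
\[ R=\frac{(t_{n_1}-t_{n_0})(t_{n_a}-t_{-n_0})}{(t_{n_a}-t_{n_0})(t_{n_1}-t_{-n_0})}=\frac{w_a+1}{3(w_a-1)}.\]
By (N4), $R$ lies in $K$, and $\sigma R$ is obtained by reversing the signs of all indices. This reverses the signs of all slopes involved, so $\sigma R=R$. Hence $R$ and $w_a$ are rational. Lemma~\ref{Lrel} gives $\lambda\in D(f)$.
\end{proof}

\subsection{Decision problems}

We use two known results. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, every recursively enumerable subset of $\Z^r$ is a projection of the set of integer zeros of an integer polynomial. By \cite[Theorem~1]{Koe}, there is an integer polynomial $F(t,y)$ with $D(F)=\Q\setminus\Z$.

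\begin{proof}[Proof of Corollary~\ref{cofam}]
Choose an integer polynomial $g(e,\mu_1,\dots,\mu_s)$ for which the set
\[ B=\{e\in\Z\mid g(e,\mu)=0\mbox{ for some }\mu\in\Z^s\}\]
is not recursive. Put
\[ f(e,\mu;y,y'):=\big(g(e,\mu)\,y'-1\big)\prod_{\nu=1}^sF(\mu_\nu,y).\]
A rational point $(e,\mu)$ lies outside $D(f)$ exactly if $\mu\in\Z^s$ and $g(e,\mu)=0$. Let $e\in\Z$. By Theorem~\ref{main}, all spaces $X_f(e,\mu)$, $\mu\in\Q^s$, have compact quotients if and only if $e\notin B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cosingle}]
Item 1 is the case $s=0$ of Theorem~\ref{main}. For item 2, let $D\subset\Q^s$ be recursively enumerable. Then so is the set of $(a,b)\in\Z^s\times\Z$ with $b\ne0$ and $a/b\in D$. Hence $\lambda\in D$ is equivalent to the solvability in integers $a,b,z$ of a system $b\lambda=a$, $g(a,b,z)=0$. If $\Z$ is Diophantine over $\Q$, then integrality of the unknowns can be expressed by further equations in rational unknowns. Taking the sum of squares of all equations we get $D=D(f)$, and Theorem~\ref{main} applies. For the last assertion take $D=B\subset\Z$ as in the previous proof.
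\end{proof}

\appendix
\section{Syndetic hulls and lattices}

We state the facts on solvable groups used above. The first one combines the existence of syndetic hulls \cite{Sa}, the equivalence of properness for a group and a cocompact lattice in it \cite{Ko}, and \cite[Proposition~3.7]{M}. See also \cite[Appendix~A]{KL}.

\begin{pr}\label{Phull}
Let $G$ be a simply-connected completely solvable Lie group and $H$ a connected subgroup. If a discrete subgroup $\Gamma\subset G$ acts properly and cocompactly on $G/H$, then $\Gamma$ is a cocompact lattice in a connected subgroup $S\subset G$ that acts simply transitively on $G/H$.
\end{pr}

The group $S$ is again simply-connected and completely solvable, so its exponential map is bijective. The next statement is due to Mostow and Malcev.

\begin{pr}[{\cite[Theorems 2.12 and 3.3]{R}}]\label{Plattice}
Let $\Gamma$ be a lattice in a simply-connected solvable Lie group whose nilradical $M$ has Lie algebra $\fm$. Then $\Gamma\cap M$ is a lattice in $M$. The $\Z$-span of $\log(\Gamma\cap M)$ is a lattice in the vector space $\fm$, and its $\Q$-span is a rational form of the Lie algebra $\fm$.
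\end{pr}

\begin{lm}\label{Ltrans}
Let $N$ be a simply-connected nilpotent Lie group, and let $M$ and $H$ be connected subgroups whose Lie algebras are complementary. Then $M$ acts simply transitively on $N/H$.
\end{lm}
\begin{proof}
Realise $N$ as a group of unipotent matrices. Left and right multiplication define a unipotent linear representation of $M\times H$ on the space of all matrices. Its orbits are closed by the Chevalley-Rosenlicht theorem \cite[Section~3.1]{CG}. The orbit $MH$ is also open in $N$, so $MH=N$. Since $\exp$ is bijective, $M\cap H$ is trivial.
\end{proof}

\end{document}
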